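# Exact Community Recovery in a Geometric Block Model with Unobserved Locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of two communities from a network whose edges depend on the community labels and on unobserved spatial locations, when the average degree is logarithmic. For the geometric block model of Galhotra, Mazumdar, Pal and Saha, the known necessary and sufficient conditions are far apart. For related models, sharp thresholds are available when the locations are observed. We determine the sharp threshold without locations, in every dimension, for step kernels and for monotone assortative kernels of bounded range. The threshold is attained by a polynomial-time procedure with two steps. The first localizes every node while ignoring the communities, and the second fits the block model inside the resulting windows. For the geometric block model on the circle, with radii $a\log n/n$ and $b\log n/n$, the threshold is $a=\max(1,b+1/2)$. For the geometric stochastic block model, we identify exactly when hiding the locations raises the threshold. The main tool is a rigidity argument, which shows that any ambiguity about locations must be paid for by empty space.

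## 1. Introduction

In the stochastic block model (SBM), edges are independent given the communities. Its threshold for exact recovery of all labels is known; see Abbe, Bandeira and Hall (2016), Mossel, Neeman and Sly (2016) and Abbe and Sandon (2015). Since a sparse SBM has few triangles, several authors have added spatial locations to the model and allowed edges only between nearby nodes.

One line of work treats the locations as unobserved. In the geometric block model of Galhotra et al. (2018, 2023), $n$ nodes lie on a circle of unit length. Two nodes are joined if their distance is at most $a\log n/n$ within a community, or at most $b\log n/n$ across communities. Those authors prove that exact recovery is impossible if $a<1$ or $a-b<1/2$. They also analyze a triangle-counting algorithm under a much stronger condition. For $b=1$, their results leave the range from $a=1.5$ to about $a=9$ undecided. Chien, Tulino and Llorca (2020) narrow this gap by querying some labels. Avrachenkov, Bobu and Dreveton (2021) treat dense graphs by spectral methods.

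A second line of work treats the locations as observed. Abbe, Baccelli and Sankararaman (2021) proved a lower bound for the geometric SBM, and Gaudio, Niu and Wei (2024) matched it. Distance-dependent kernels are studied by Avrachenkov, Kumar and Leskelä (2024) and by Gaudio and Jin (2025). Their algorithms use the locations to group the nodes. To our knowledge, no sharp threshold is known for these models when only the graph is available.

Our objective is to find that threshold. The two-step form of our procedure loosely follows Bhattacharjee, Banerjee and Michailidis (2020), who estimate a change point in a dynamic SBM. They avoid a joint search by first locating the change with the communities ignored, and clustering afterwards. In a variant, they estimate the communities far from the change and hold them fixed near it. Here space replaces time. We first localize the nodes with the communities ignored. Our analysis resembles their variant in that we identify the structure far from a troublesome node and carry it inward.

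The paper makes three contributions. The first is the sharp threshold, which closes the gap left by Galhotra et al. The second is a polynomial-time procedure that attains it. The third is a description of when observed locations help. The main difficulty is that, near the threshold, the network has empty regions comparable in size to a neighborhood. The graph need not determine the locations around such regions, so a known-location algorithm cannot simply be run on estimated locations.

Section 2 gives the model and the threshold. Section 3 describes the procedure, and Section 4 compares the result with earlier ones. Section 5 concludes, and Section 6 contains the proofs.

## 2. The geometric block model (GBM)

Fix $d\ge1$ and $\lambda>0$, and put $L=\log n$. The nodes form a Poisson process of intensity $\lambda L$ on the $d$-dimensional cubic torus of volume $n/L$. Each node has an independent uniform label in $\{\pm1\}$. Its *state* $z=(x,\sigma)$ consists of its location and its label. Nodes with states $z=(x,\sigma)$ and $w=(y,\tau)$ are joined independently with probability

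$$
k(z,w)=\begin{cases}f(|x-y|),&\sigma=\tau,\\ g(|x-y|),&\sigma\ne\tau.\end{cases}
$$

The functions $f,g:[0,\infty)\to[0,1]$ are fixed and non-increasing. For some $a\ge b>0$, $f$ is positive on $[0,a)$ and zero beyond $a$, while $g$ is positive on $[0,b)$ and zero beyond $b$. We assume throughout that one of the following holds.

**(K1)** $f=p\,1_{[0,a]}$ and $g=q\,1_{[0,b]}$, with $p,q\in(0,1]$ and $(a,p)\neq(b,q)$.

**(K2)** $f>g$ on $[0,a)$.

In both cases $f\ne g$ everywhere on some interval $(a-\epsilon_0,a)$.

The parameters $d,\lambda,f,g$ are known. The data consist of the graph alone, with the nodes numbered at random. An estimator achieves *exact recovery* if, with probability tending to 1, it returns all the labels up to a global sign.

Let $h(s,t)=1-\sqrt{st}-\sqrt{(1-s)(1-t)}$, and define

$$
I=\lambda\int_{\mathbb R^d}h\big(f(|y|),g(|y|)\big)\,dy,\qquad
D=\frac\lambda2\int_{\mathbb R^d}\big(f(|y|)+g(|y|)\big)\,dy .
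$$

We use three conditions.

**SNR-GBM:** $I>1$.

**Degree-GBM:** $D>1$.

**Gap-GBM:** $d\ge2$ or $\lambda a>1$.

The first allows each node to be classified when all locations and all other labels are given. The second excludes isolated nodes, since the mean degree is $D\log n$. The third excludes empty arcs that no edge can cross.

**Theorem 2.1 (Sharp threshold for exact recovery).**

(a) *If SNR-GBM, Degree-GBM and Gap-GBM hold, then the 2-Step Algorithm of Section 3 achieves exact recovery in polynomial time.*

(b) *If $I<1$, or $D<1$, or $d=1$ and $\lambda a<1$, then the success probability of every estimator tends to 0.*

**Remark 2.2.** Part (a) also holds, with $\lambda=1$, when each community has exactly $n/2$ nodes with independent uniform locations. This is the convention of Galhotra et al. See Section 6.4.

### 2.1 On the three conditions

Let $\omega_d$ be the volume of the unit ball.

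**Example 2.3 (Deterministic edges on the circle).** Take $d=\lambda=p=q=1$ in (K1). Then $I=2(a-b)$ and $D=a+b$. The conditions reduce to

$$
a>1\quad\text{and}\quad a-b>1/2. \tag{2.1}
$$

**Example 2.4 (Deterministic edges in higher dimension).** For $p=q=1$ and $d\ge2$, they reduce to

$$
\lambda\omega_d\min\{a^d-b^d,\ (a^d+b^d)/2\}>1 .
$$

**Example 2.5 (Geometric SBM).** For $a=b=1$ and $p\ne q$, they reduce to

$$
\lambda\omega_d\min\{h(p,q),\ (p+q)/2\}>1, \tag{2.2}
$$

together with $\lambda>1$ when $d=1$.

## 3. A 2-step procedure for exact recovery in the GBM

Let $\Omega=\mathbb R^d\times\{\pm1\}$, and call its two copies of $\mathbb R^d$ *sheets*. Let $\mathsf m$ be $\lambda/2$ times Lebesgue measure on each sheet. A *cell of level* $\ell$ is a dyadic cube of side $2^{-\ell}$ inside $[-\ell,\ell)^d$, on either sheet. There are $K_\ell$ such cells. We only use level $\ell$ when $L\ge K_\ell^{12}$.

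A *chart* of level $\ell$ at a node $u$ is a map $c$ from a set of nodes to the cells, which sends $u$ to a cell containing the origin. Write $z_c(i)=(x_c(i),\sigma_c(i))$ for the center of $c(i)$. A charted node is *inner* if $|x_c(i)|\le\ell/2$.

For cells $A$ and $B$, let $\underline k(A,B)$ and $\overline k(A,B)$ be the infimum and supremum of $k$ on $A\times B$. For sets of nodes $S$ and $T$, let $\mathcal E(S,T)$ count the adjacent ordered pairs in $S\times T$. Put

$$
\psi(s,t)=s\log(s/t)-s+t,
$$

with $\psi(0,t)=t$ and $\psi(s,0)=\infty$ for $s>0$.

For an inner node $v$, let $N^1_B$ and $N^0_B$ count its neighbors and non-neighbors in $c^{-1}(B)\setminus\{u,v\}$. Define

$$
H_c(v)=\sum_B\ \min_{\kappa}\Big[\psi\Big(\frac{N_B^1}{L},\kappa\,\mathsf m(B)\Big)+\psi\Big(\frac{N_B^0}{L},(1-\kappa)\,\mathsf m(B)\Big)\Big],
$$

where $\kappa$ ranges over $[\underline k(c(v),B),\overline k(c(v),B)]$. Roughly, the surroundings that the chart assigns to $v$ have probability $n^{-H_c(v)}$.

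A chart is *admissible* if it satisfies the following conditions.

**(C1)** Every neighbor $j$ of an inner node $i$ is charted, and $|x_c(i)-x_c(j)|\le a+1$.

**(C2)** For all cells $A,B$ and all $S\subset c^{-1}(A)$, $T\subset c^{-1}(B)$,

$$
\underline k(A,B)|S||T|-L^{7/4}\le\mathcal E(S,T)\le\overline k(A,B)|S||T|+L^{7/4}.
$$

**(C3)** $H_c(v)\le1+1/\ell$ for every inner node $v$.

The procedure uses two integers $\ell$ and $J$ that depend only on $d,\lambda,f,g$.

**2-Step Algorithm.**

**Step 1.** Ignore the communities. For each node $u$, let the window $W(u)$ consist of the nodes within graph distance $J$ of $u$.

**Step 2.** For each $u$, search for an admissible chart $c$ of level $\ell$ at $u$ whose domain lies in $W(u)$. For each neighbor $v$, record $\sigma_c(u)\sigma_c(v)$. Obtain the labels by multiplying these signs along a spanning tree.

*Computational complexity.* With probability tending to 1, all windows have at most $C\log n$ nodes for a constant $C$, and we stop if this fails. A window then supports at most $(K_\ell+1)^{C\log n}$ charts. Checking (C2) involves at most $4^{C\log n}$ pairs of sets. The total cost is therefore polynomial in $n$.

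### 3.1 Theoretical results for the two steps

The next two results are deterministic and hold for every graph. Both assume SNR-GBM, Degree-GBM and Gap-GBM.

**Theorem 3.1 (Localization without communities).** *For every $M$ there are $J$ and $\ell_0$ with the following property. In every admissible chart $c$ at $u$ of level at least $\ell_0$, each node with $|x_c(v)|\le M$ is within graph distance $J$ of $u$.*

**Theorem 3.2 (Identifiability of the labels).** *For all sufficiently large $\ell$, any two admissible charts $c,c'$ of level $\ell$ at the same node $u$ satisfy*

$$
\sigma_c(u)\sigma_c(v)=\sigma_{c'}(u)\sigma_{c'}(v)\qquad\text{for every neighbor }v\text{ of }u.
$$

The proofs are in Sections 6.2 and 6.3.

**Remark 3.3.** The two charts need not agree on locations. We show that they agree far away, up to an isometry, and that agreement travels inward in steps of length $a$ until it meets empty space. The empty space needed to stop it contributes at least as much to (C3) as the information lost behind it.

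**Remark 3.4.** Several ingredients have precedents. Graph distances are used to estimate latent distances by Arias-Castro et al. (2021). Dani et al. (2022) combine them with short-range counts of common neighbors. The passage from an approximate isometry to a true one follows Hyers and Ulam (1945). The quantity $I$ is a Chernoff–Hellinger divergence in the sense of Abbe and Sandon (2015).

## 4. Comparison with earlier guarantees

**(A) Unobserved locations.** By (2.1) and Remark 2.2, the necessary condition of Galhotra et al. (2023) is sharp. The table compares the threshold with the values of $a$ required by their analysis of triangle counting.

| $b$ | 0.01 | 1 | 2 | 3 |
|---|---|---|---|---|
| Triangle counting (rounded) | 3.2 | 9.0 | 12.6 | 15.9 |
| Sharp threshold | 1 | 1.5 | 2.5 | 3.5 |

**(B) Observed locations.** In Example 2.5 with observed locations, the threshold is $\lambda\omega_d\,h(p,q)=1$, subject to the same extra condition when $d=1$ (Abbe, Baccelli and Sankararaman, 2021; Gaudio, Niu and Wei, 2024). By (2.2), for $d\geq2$, hiding the locations raises the threshold exactly when

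$$
\big(\sqrt{1-p}-\sqrt{1-q}\big)^2>2\sqrt{pq}.
$$

For example, with $p=0.9$ and $q=0.01$, the critical value of $\lambda\omega_d$ rises from about $1.69$ to about $2.20$. Isolated nodes account for the whole difference. Such a node can be classified from its missing edges only if its location is known.

## 5. Concluding Remarks

We have found the threshold for exact recovery from the graph alone in a class of geometric block models. It is attained by localizing the nodes without reference to the communities and then fitting the full model locally.

We do not treat the boundary cases of Theorem 2.1, unknown parameters, or more than two communities. The constants $\ell$ and $J$ come from a compactness argument, so the exponent in the running time is not explicit. A practical algorithm that reaches the threshold remains to be found.

## 6. Proofs and Other Technical Material

The three conditions are assumed in Sections 6.1–6.4. We write $z=(x,\sigma)$, $w=(y,\tau)$, $z'=(x',\sigma')$ and $w'=(y',\tau')$. Translations act on locations, and a ball in $\Omega$ includes both sheets. Put $r(z,w)=a$ if $\sigma=\tau$, and $r(z,w)=b$ otherwise. We call $z$ and $w$ *linked* if $|x-y|<r(z,w)$.

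Given a unit vector $e$, a *ladder* is a set $z+ae\mathbb Z$. We parametrize ladders by the slab $\{0\le\langle x,e\rangle<a\}$ with the measure $\mathsf m$. The integral of a nonnegative function then equals the integral of its sums over ladders. An open ball of radius at most $a$ contains at most two points of a ladder. For $d=1$, the ladders have total measure $\lambda a$.

### 6.1 Preliminary lemmas

The *true chart* at $u$ places $u$ at the origin and sends each node of $[-\ell,\ell)^d$ to the cell containing its state.

**Lemma 6.1.** *For each sufficiently large fixed $\ell$, with probability tending to 1, all true charts of level $\ell$ are admissible.*

*Proof.* Condition (C1) is automatic for large $\ell$. By the Chernoff bound, with probability tending to 1 there are $O(n)$ nodes and every ball of a given fixed radius contains $O(L)$ of them. Given such states, Hoeffding's inequality bounds the probability of violating (C2) for one pair $S,T$ by $2\exp(-cL^{3/2})$, with $c>0$ fixed. There are $n^{O(1)}$ choices of $u,S,T$, so (C2) holds for all of them.

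Now condition on nodes $u,v$ with given states. The counts $N_B^1,N_B^0$ are independent Poisson variables with means $L\kappa\,\mathsf m(B)$ and $L(1-\kappa)\mathsf m(B)$. Here $\kappa$ is the average over $B$ of the connection probability to $v$, and it lies in the permitted interval.

For a Poisson variable $N$, the Chernoff bound gives $P(\psi(N,EN)>t)\le2e^{-t}$. Hence $Ee^{\theta\psi(N,EN)}\le2/(1-\theta)$ for $0<\theta<1$. Since $\psi$ is homogeneous,

$$
P\big(H_c(v)>1+1/\ell\big)\le\Big(\frac{2}{1-\theta}\Big)^{2K_\ell}n^{-\theta(1+1/\ell)}.
$$

Choose $\theta$ with $\theta(1+1/\ell)>1$. The expected number of relevant pairs $(u,v)$ is $O(nL)$, so Mecke's formula gives (C3). ∎

Consider a sequence of admissible charts whose levels tend to infinity. The graph and $L$ may vary along the sequence. Suppose that node sets $S,T$ have states in fixed compact sets $U,U'$, and that $\kappa_1\le k\le\kappa_2$ near $U\times U'$. Summing (C2) over cells and using $L\ge K_\ell^{12}$ gives

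$$
\kappa_1|S||T|-o(L^2)\le\mathcal E(S,T)\le\kappa_2|S||T|+o(L^2). \tag{6.1}
$$

**Lemma 6.2.** *Along such a sequence, let $v$ be a node whose state converges to $z$. Give mass $1/L$ to the state of each charted node. Along a subsequence, the measures of the neighbors and of the non-neighbors of $v$ converge vaguely to $\varphi_1\mathsf m$ and $\varphi_0\mathsf m$, where*

$$
\int\Big[\psi\big(\varphi_1,k(z,\cdot)\big)+\psi\big(\varphi_0,1-k(z,\cdot)\big)\Big]d\mathsf m\le1. \tag{6.2}
$$

*Moreover, $\varphi_1\mathsf m\neq0$. With $\varphi=\varphi_0+\varphi_1$ and $O=\operatorname{supp}(\varphi\mathsf m)$, for every $M$,*

$$
\mathsf m(O^c)\le1,\qquad \int_{B(x,M)}|\varphi-1|\,d\mathsf m\to0\quad\text{as }|x|\to\infty. \tag{6.3}
$$

*Proof.* Omit $u$ and $v$, and spread the mass of each other node uniformly over its cell. This does not affect vague limits.

The function $\psi$ is nonnegative, convex, homogeneous and lower semicontinuous. In particular, it is subadditive. Thus (C3) bounds the integral of $\psi(\cdot,1)$ applied to the total density. The densities are therefore uniformly integrable on bounded sets, and they converge weakly in $L^1_{\rm loc}$ along a subsequence.

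The minimizing values of $\kappa$ converge to $k(z,\cdot)$ at its continuity points, hence almost everywhere. Weak lower semicontinuity of convex integrals gives (6.2).

If $\varphi_1=0$ almost everywhere, the left side of (6.2) is at least $\int k(z,\cdot)\,d\mathsf m=D>1$, which is impossible. Finally, (6.2) gives $\int\psi(\varphi,1)\,d\mathsf m\le1$. This implies (6.3), because $\psi(0,1)=1$ and $|s-1|\le\eta+C_\eta\psi(s,1)$ for every $\eta>0$. ∎

**Lemma 6.3.** *Any two points of $O$ are joined by a finite chain of linked points of $O$.*

*Proof.* Call the classes of this relation components. An open ball of radius $b/2$ meets at most one component. Hence the components are closed and countable in number.

By (6.3), every ball of radius $b/10$ far from the origin meets $O$ in each sheet. So all distant points of $O$ lie in one component if $d\ge2$, and in one component for each end of the line if $d=1$. All other components are bounded.

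Fix $e$. For distinct components $O_1,O_2$, the set $(O_1+a'e)\cap O_2$ is empty when $0<a'<a$. Translation is continuous in $L^1_{\rm loc}$, so this set is null when $a'=a$. Thus, on almost every ladder, consecutive points never lie in distinct components. Also, almost every ladder has only finitely many points in $O^c$.

If $d=1$ and the two end components differ, almost every ladder meets $O^c$. Then $\mathsf m(O^c)\ge\lambda a>1$, contrary to (6.3).

Suppose that $O_1$ is a bounded component. Take $z\in O_1$, and let $U$ be the set of points of $\Omega$ linked to $z$. Then $U\subset O_1\cup O^c$, and each ladder has at most two points in $U$. Almost every ladder that meets $O_1$ has at least two points in $O^c$, one on each side. On a ladder that misses $O_1$, all points of $U$ lie in $O^c$. Hence

$$
\mathsf m(O^c)\ge\mathsf m(U)\ge D>1,
$$

which again contradicts (6.3). ∎

### 6.2 Proof of Theorem 3.1

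Suppose that the result fails. Then there is a sequence of admissible charts, with levels tending to infinity, containing nodes $v$ with $|x_c(v)|\le M$ whose graph distance from $u$ tends to infinity. Pass to a subsequence on which Lemma 6.2 applies to both $u$ and $v$.

Call $z\in O$ *reached* if there is a fixed $J$ such that every neighborhood of $z$ eventually contains a positive multiple of $L$ nodes within graph distance $J$ of $u$. The limiting measure of the neighbors of $u$ is nonzero, and the points of its support are reached.

Let $z$ be reached, and let $w\in O$ be linked to $z$. The kernel is bounded away from zero near $(z,w)$. By (6.1), all but $o(L)$ nodes in a small neighborhood of $w$ are within graph distance $J+1$ of $u$. In particular, $w$ is reached.

By Lemma 6.3, every point of $O$ therefore has a neighborhood in which all but $o(L)$ nodes are at bounded graph distance from $u$. Apply this to a point in the support of the limiting measure of the neighbors of $v$. Some neighbor of $v$ is then at bounded distance from $u$, a contradiction. ∎

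### 6.3 Proof of Theorem 3.2

Suppose that there are counterexamples $(c,c',u,v)$ with levels tending to infinity. We pass to subsequences as needed, so that Lemma 6.2 applies to $u$ and $v$ in both charts. Primes refer to $c'$.

**Step 1: the limiting correspondence.** By Theorem 3.1 and (C1), nodes in a bounded region of either chart eventually lie in a bounded region of the other. Hence the measures

$$
L^{-1}\sum_i\delta_{(z_c(i),\,z_{c'}(i))},
$$

summed over nodes in both charts, converge vaguely along a subsequence to a measure $\Pi$ with marginals $\varphi\mathsf m$ and $\varphi'\mathsf m$.

Let $\Gamma=\operatorname{supp}\Pi$, and call $z,z'$ *partners* if $(z,z')\in\Gamma$. On $\Gamma$, one coordinate stays bounded if and only if the other does. The projections of $\Gamma$ are therefore $O$ and $O'$. All statements below also hold with the charts exchanged.

Let $(z,z'),(w,w')\in\Gamma$. Apply (6.1), in both charts, to the nodes near these two pairs. It gives

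$$
k(z,w)=k(z',w')\quad\text{if $k$ is continuous at both arguments,} \tag{6.4}
$$

$$
|x'-y'|\le r(z',w')\le a\quad\text{if $z$ and $w$ are linked.} \tag{6.5}
$$

For fixed $(z,z')$, the continuity requirement excludes only countably many spheres. Thus (6.4) holds for $\Pi$-almost every $(w,w')$.

Far from the origin, points of $O$ at distance at most $M$ are joined by a bounded number of links. Together with (6.5), and the boundedness property above for points near the origin, this gives

$$
|x-y|\le M\ \Longrightarrow\ |x'-y'|\le C(M). \tag{6.6}
$$

**Step 2: distances far from the origin.** We first show the following for each $M$. As $|x|\to\infty$, uniformly over pairs in $\Gamma$ with $|x-y|\le M$,

$$
|x'-y'|-|x-y|\to0,\qquad\text{and eventually }\ \sigma'\tau'=\sigma\tau. \tag{6.7}
$$

Take a sequence violating this statement. Translate the two copies of $\Omega$ so that $x=x'=0$. Let $\Gamma^*$ be a subsequential limit of the translated closed sets $\Gamma$, in the sense of Kuratowski. By (6.3) and (6.6), both projections of $\Gamma^*$ equal $\Omega$. Property (6.5) passes to $\Gamma^*$.

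Define the continuous function

$$
\rho(z,w)=\int|k(z,\cdot)-k(w,\cdot)|\,d\mathsf m.
$$

By (6.4), pairs in $\Gamma$ satisfy

$$
\int|k(z,\cdot)-k(w,\cdot)|\,\varphi\,d\mathsf m=\int|k(z',\cdot)-k(w',\cdot)|\,\varphi'\,d\mathsf m .
$$

By (6.3), pairs in $\Gamma^*$ therefore satisfy $\rho(z,w)=\rho(z',w')$.

For equal labels, $\rho$ is a non-decreasing function of $|x-y|$ that vanishes at 0 and is strictly increasing near 0. This follows by writing $f$ and $g$ as mixtures of indicators of balls. For different labels, $\rho$ is positive, continuous in $x-y$, and constant for large $|x-y|$. So it is bounded away from zero.

Consequently, $\Gamma^*$ is the graph of a bijection that preserves small distances within each sheet. It therefore maps the two sheets onto distinct sheets by Euclidean isometries $T_+$ and $T_-$. By (6.5), the ball $B(T_-x,b)$ lies in the closure of $B(T_+x,b)$ for every $x$. Hence $T_+=T_-$. This contradicts the choice of the sequence and proves (6.7).

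Next we show that for every $\eta>0$ there is $R$ such that

$$
[x,y]\cap B(0,R)=\emptyset\ \Longrightarrow\ |x'-y'|\le|x-y|+5\eta. \tag{6.8}
$$

We may assume $\eta<a/4$. Let $e$ be the direction of $y-x$, and let $j_0=\lfloor|x-y|/a\rfloor$. Choose $a'\in(a/2,a)$ with $j_0(a-a')\le\eta$.

The balls $B(x+ja'e,\eta)$, $0\le j\le j_0$, are disjoint. For large $R$, the volume of $O^c$ inside their union is less than the volume of one ball. So there is $\xi$ with $|\xi|<\eta$ such that all the points $(x+\xi+ja'e,+1)$ lie in $O$.

Choose a partner for each of these points. By (6.5), consecutive partners are within distance $a$. Applying (6.7) at the two ends gives, for large $R$,

$$
|x'-y'|\le2\eta+j_0a+\big(|x-y|-j_0a+3\eta\big).
$$

This is (6.8).

**Step 3: alignment at infinity.** Write $\gamma=x'-x$ for the displacement of a pair in $\Gamma$. We show that, after an isometry is applied to the second copy of $\Omega$,

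$$
\gamma\to0\quad\text{as }|x|\to\infty. \tag{6.9}
$$

*The case $d\ge2$.* Every location is within a fixed distance of $O$. Any segment can be moved out of a given ball by an orthogonal translation of bounded length. Hence (6.6) and (6.8), used in both directions, give

$$
\big||x'-y'|-|x-y|\big|\le C\quad\text{on }\Gamma.
$$

Translate so that some pair has $x=x'=0$. By polarization,

$$
|\langle x',y'\rangle-\langle x,y\rangle|\le C(1+|x|+|y|).
$$

For each basis vector $e_i$, take pairs with $y=te_i+O(1)$ and let $t\to\infty$. Along a subsequence, the vectors $y'/t$ converge to orthonormal vectors $e_i'$, and $|\langle x',e_i'\rangle-\langle x,e_i\rangle|\le C$. After an orthogonal map, $\gamma$ is therefore bounded.

Fix $\eta$. Take $R$ from (6.8), valid for both charts, and enlarge it by $\sup|\gamma|$. Consider two pairs with distant first locations $x_1,x_2$ and displacements $\gamma_1,\gamma_2$. The directions in which a ray from $x_1$ or $x_2$ meets the closed ball of radius $R$ form two small caps. Choose $e$ outside these caps with

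$$
\langle\gamma_1-\gamma_2,e\rangle\ge|\gamma_1-\gamma_2|/2.
$$

Take a third pair with $y=te+O(1)$ and displacement $\gamma_3$. As $t\to\infty$,

$$
|y'-x_i'|-|y-x_i|=\langle\gamma_3-\gamma_i,e\rangle+o(1).
$$

By (6.8) in both directions, the left side is eventually at most $5\eta$ in absolute value. Hence $|\gamma_1-\gamma_2|\le20\eta$. So $\gamma$ has a limit at infinity, and a translation gives (6.9).

*The case $d=1$.* By (6.6) in both directions, $\Gamma$ matches the ends of the two lines bijectively. After a reflection, $+\infty$ corresponds to $+\infty$. Using (6.8) in both directions, with $y$ far beyond $x$, shows that $\gamma$ has finite limits $\gamma_\pm$ at $\pm\infty$.

Let $a'<a$ satisfy $\lambda a'>1$. Since $\mathsf m(O^c)\le1$, some progression $z+a'\mathbb Z$ lies entirely in $O$. By (6.5), the displacement increases by at most $a-a'$ at each of its steps. Across $[-R,R]$, it increases by at most $(2R/a'+2)(a-a')$.

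Let $a'\uparrow a$ and then $R\to\infty$. This gives $\gamma_+\le\gamma_-$. Exchanging the charts gives the reverse inequality, and a translation yields (6.9).

**Step 4: most distant points are exactly fixed.** For a unit vector $e$, let

$$
G_e=\{z:\ z+jae\in O\text{ for all }j\ge1\},
$$

and define $G'_e$ from $O'$ in the same way. We claim that

$$
\langle x'-x,e\rangle\ge0\quad\text{for almost every }z\in G_e\text{ and every }(z,z')\in\Gamma. \tag{6.10}
$$

By continuity of translation and a diagonal argument, there is a sequence $a_t\uparrow a$ such that $1_O(z+ja_te)\to1_O(z+jae)$ for all $j$ and almost all $z$. Take such a $z\in G_e\cap O$ and fix $j_0$. For large $t$, the points $z+ja_te$, $0\le j\le j_0$, form a chain of links in $O$. By (6.5),

$$
\langle x'-x,e\rangle\ge\langle\gamma^*,e\rangle-j_0(a-a_t),
$$

where $\gamma^*$ is a displacement at the end of the chain. Let $t\to\infty$ and then $j_0\to\infty$. By (6.9), this proves (6.10).

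We next align the labels. By (6.7), $\sigma\sigma'$ is constant near infinity if $d\ge2$, and near each end if $d=1$.

For $d=1$ the two constants agree, as follows. Let $Z$ be the union of the ladders contained in $O$. It has positive measure because $\lambda a>1$. After removing a null set of ladders, (6.10) with $e=\pm1$ shows that each point of $Z$ has partners only at its own location.

Fix an interval of length less than $\epsilon_0$, on one sheet, in which $Z$ has positive measure. For any $j_0$, choose points $\xi_{-j_0}>\dots>\xi_{j_0}$ of $Z$ in this interval, such that the gaps between consecutive points $\xi_j+ja$ are continuity points of $f$ and $g$. These gaps lie in $(a-\epsilon_0,a)$, where $f\neq g$. By (6.4), $\sigma\sigma'$ is constant along this chain. For large $j_0$ the chain reaches both ends.

After a global sign change in the second chart, we may thus assume in every dimension that $\sigma'=\sigma$ outside a bounded set. Define the closed set

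$$
\mathcal F=\{z:(z,z)\in\Gamma\}.
$$

Let $B$ be a ball of radius $a/2$ whose center $x_0$ tends to infinity. Choose the signs of the basis vectors so that $\langle x_0,e_i\rangle\ge0$. The balls $B+jae_i$, $j\ge1$, are disjoint and far from the origin. By (6.3), both $\mathsf m(B\setminus G_{e_i})$ and $\mathsf m(B\setminus G'_{e_i})$ tend to 0.

Use (6.3) again, together with (6.9). All but $o(1)$ of the $\Pi$-mass with $z\in B$ then satisfies $z\in G_{e_i}$ and $z'\in G'_{e_i}$ for every $i$. On this part, (6.10) in both directions gives $z'=z$ almost everywhere. Hence $\mathsf m(B\setminus\mathcal F)\to0$. In particular, for any fixed $e$,

$$
\text{almost every ladder meets }\mathcal F\text{ arbitrarily far in both directions.} \tag{6.11}
$$

**Step 5: agreement travels along ladders.** Let $\mathcal P$ consist of the points $z$ such that every pair in $\Gamma$ having $z$ as a coordinate equals $(z,z)$. Its complement is $\sigma$-compact, so $\mathcal P$ is measurable. Points of $\mathcal P\setminus\mathcal F$ have no partner, and hence lie outside $O\cup O'$. We show that, for some $e$,

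$$
w+ae\in\mathcal P\ \text{ and }\ w-ae\in\mathcal P\quad\text{for almost every }w\in\mathcal F. \tag{6.12}
$$

Let $w=(y,\sigma)$ be a Lebesgue density point of $\mathcal F$, and let $z=w+ae$. Suppose that $(z,z')$ or $(z',z)$ lies in $\Gamma$. By (6.4),

$$
k(z,\cdot)=k(z',\cdot)\quad\text{almost everywhere on }\mathcal F. \tag{6.13}
$$

On the sheet of $w$, the supports of these two functions are balls. Their symmetric difference has density zero at $y$, and $y$ lies on the boundary of the first ball. So $y$ lies on the boundary of the second ball, with the same inner normal. Therefore

$$
z'=z\qquad\text{or}\qquad z'=\big(x-(a-b)e,\,-\sigma\big). \tag{6.14}
$$

It remains to exclude the second alternative.

*The case $a=b$.* The second alternative makes $k(z,\cdot)$ and $k(z',\cdot)$ differ throughout the open ball $B(x,a)$. This ball meets $\mathcal F$ in positive measure, contradicting (6.13).

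*The case $a>b$, $d\ge2$.* Take $z\notin\mathcal P$ and fix a partner $z'\ne z$. By (6.14), there is at most one $e$ for which $z-ae$ is a density point of $\mathcal F$. Fubini's theorem gives (6.12) for almost every $e$.

*The case $a>b$, $d=1$.* We show that $\Gamma$ has no pair with $\sigma'\ne\sigma$. Otherwise such pairs form a nonempty compact set. Let $x_-\le x_+$ be the least and greatest of their first locations.

Write the pair at $x_-$ as $z=(0,+1)$, $z'=(t,-1)$, by a shift and a renaming of the labels. The set

$$
\Delta=\{w:\ y<0,\ k(z,w)\neq k(z',w)\}
$$

meets $\mathcal F$ in a null set, by (6.4). It contains the following intervals.

- Under (K2), it contains $(-a,0)\times\{+1\}$ if $t\ge0$, and $(t-a,t)\times\{-1\}$ if $t<0$.
- Under (K1) with $p\ne q$, it contains $(-a,0)\times\{+1\}$.
- Under (K1) with $p=q$, it contains $(-a,\min(0,t-b))\times\{+1\}$ and $(t-a,\min(-b,t+a))\times\{-1\}$.

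In the first two cases, the ladders meeting $\Delta$ have measure at least $\lambda a/2>1/2$. In the third, their measure is at least

$$
\frac\lambda2\Big[\min\{a,(a-b+t)_+\}+\min\{a,(a-b-t)_+\}\Big]\ge\frac\lambda2\min\{a,2(a-b)\}>\frac12 .
$$

The last inequality uses $\lambda a>1$ and $2\lambda(a-b)\ge I>1$.

On almost every such ladder, take a point of $\Delta$ and the last point $w\in\mathcal F$ before it, which exists by (6.11). Then $w+a\notin\mathcal F$, and $w+a$ lies to the left of $x_-$. If $w+a$ were in $O$, its partner would have the same label. By (6.14), it would then lie in $\mathcal F$. Hence $w+a\in O^c$.

So $O^c$ has measure greater than $1/2$ to the left of $x_-$. By reflection, it has measure greater than $1/2$ to the right of $x_+$. This contradicts (6.3), and (6.12) follows.

Fix $e$ as in (6.12). Consider a ladder on which (6.11) and (6.12) hold and which contains a point $z\notin\mathcal P$. Let $w$ be the first point of $\mathcal F$ strictly after $z$. Its predecessor lies in $\mathcal P$, so it differs from $z$. By the choice of $w$, it is not in $\mathcal F$. The same argument applies before $z$. Thus

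$$
\text{almost every ladder lies in }\mathcal P\text{ or has two points in }\mathcal P\setminus\mathcal F. \tag{6.15}
$$

**Step 6: the contradiction.** The charts disagree on the product of the labels of $u$ and $v$. Hence one of these nodes has opposite labels in the two aligned charts. Let $z_0,z_0'$ be its limiting states. Let $\Phi$ be the sum of its two integrands in (6.2), one from each chart. The bound (6.2) is invariant under isometries and sign changes, so

$$
\int\Phi\,d\mathsf m\le2. \tag{6.16}
$$

Split $\Pi$ according to adjacency to this node. Both parts are supported on $\Gamma$. By the definition of $\mathcal P$, we have $\varphi_1=\varphi_1'$ and $\varphi_0=\varphi_0'$ almost everywhere on $\mathcal P$. Minimizing over $s$ gives the inequality

$$
\psi(s,t)+\psi(s,t')\ge(\sqrt t-\sqrt{t'})^2.
$$

It follows that, almost everywhere on $\mathcal P$,

$$
\Phi\ge2h_0,\qquad\text{where }h_0(w)=h\big(k(z_0,w),k(z_0',w)\big).
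$$

On $\mathcal P\setminus\mathcal F$ all four densities vanish, so $\Phi=2$ there. By (6.15), almost every ladder satisfies

$$
\sum\Phi\ \ge\ 2\min\Big\{2,\ \sum h_0\Big\}. \tag{6.17}
$$

It now suffices to construct $0\le\tilde h\le h_0$ with ladder sums at most 2 and with integral at least $I/2$ on each sheet. Then (6.17) gives $\int\Phi\,d\mathsf m\ge2I>2$, contradicting (6.16).

Fix a sheet. One of $k(z_0,\cdot)$ and $k(z_0',\cdot)$ is a translate of $f$, positive on an open ball $A$ of radius $a$. The other is a translate of $g$, positive on an open ball $B$ of radius $b$. Write $f=\sin^2\alpha$ and $g=\sin^2\beta$, with angles in $[0,\pi/2]$. Then $h(f,g)=1-\cos(\alpha-\beta)$.

*Suppose that $f\ge g$.* Take $\tilde h=h_01_A$, whose ladder sums are at most 2. Place the center of $A$ at the origin. Let $\tilde\beta$ be the translated $\beta$, set to zero outside $A$, and let $\beta^*$ be its symmetric decreasing rearrangement. Then $\beta^*\le\beta\le\alpha$ almost everywhere. We use the identity

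$$
1-\cos(\alpha-\beta)=(1-\cos\alpha)+(1-\cos\beta)-\int_0^\alpha\!\!\int_0^\beta\cos(s-t)\,dt\,ds .
$$

Replacing $\tilde\beta$ by $\beta^*$ preserves the integrals of the first two terms. It cannot decrease the volume of $\{\alpha>s\}\cap\{\tilde\beta>t\}$, and $\cos(s-t)\ge0$. Therefore

$$
\int\tilde h\,dy\ge\int\big(1-\cos(\alpha-\beta^*)\big)\,dy\ge\int\big(1-\cos(\alpha-\beta)\big)\,dy=I/\lambda .
$$

*Otherwise (K1) holds with $q>p$.* Take

$$
\tilde h=h(p,q)1_B+h(p,0)1_{A\setminus B}.
$$

Since $h(p,q)\le h(0,q)$, we have $\tilde h\le h_0$. Since $|A\setminus B|\ge|A|-|B|$, we have $\int\tilde h\,dy\ge I/\lambda$. With $p=\sin^2\alpha$ and $q=\sin^2\beta$,

$$
h(p,q)+h(p,0)=2-\cos(\beta-\alpha)-\cos\alpha\le2-\sin\alpha-\cos\alpha\le1.
$$

So the ladder sums are at most 2.

In both cases the $\mathsf m$-integral over the sheet is at least $I/2$, as required. ∎

### 6.4 Proof of Theorem 2.1(a) and Remark 2.2

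Fix $M$, and apply Theorem 3.1 to the true charts of a sufficiently high fixed level. By Lemma 6.1, with probability tending to 1, all nodes within distance $M$ of each other are at bounded graph distance.

For a sufficiently large fixed side length, every cube in a tiling of the torus contains a node with probability tending to 1. Taking $M$ large therefore shows that the graph is connected.

Now fix $\ell$ large enough for Lemma 6.1 and Theorem 3.2. By the first paragraph, we can choose $J$ so that every window $W(u)$ contains the domain of the true chart at $u$. Each window lies in a ball of radius $aJ$, so it has $O(\log n)$ nodes.

Step 2 thus finds an admissible chart at each $u$. By Theorem 3.2, that chart agrees with the true chart on every recorded sign. The spanning tree then gives all labels up to a global sign.

For Remark 2.2, only the proof of (C3) in Lemma 6.1 needs a change. Given $u$ and $v$, the remaining nodes of each community form a Poisson process of total mean $n/2$, conditioned to have $n/2-O(1)$ points. The law of its restriction to a fixed box has a density with respect to the unconditioned law. This density is a ratio of two Poisson probabilities. By Stirling's formula, the numerator is $O(n^{-1/2})$ and the denominator is of order $n^{-1/2}$. The probability bound therefore changes by at most a constant factor. ∎

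### 6.5 Proof of Theorem 2.1(b)

Let $\pi$ be the posterior probability of the true labeling, given the graph and possibly the locations. For every $\epsilon>0$, any estimator succeeds with probability at most $2\epsilon+P(\pi>\epsilon)$. So it suffices to show that $\pi\to0$ in probability. The first and third cases below adapt the obstructions in Abbe, Baccelli and Sankararaman (2021) and Galhotra et al. (2023).

Pack the torus with a number of order $n/L$ of disjoint cubes of side $2a+2$. Inside each, place a concentric small cube of volume $1/L$. A small cube contains exactly one node with probability $\lambda e^{-\lambda}$.

*The case $I<1$.* Reveal the locations, and condition on a small cube containing exactly one node $v$. The other nodes of the large cube, marked by their labels and their adjacency to $v$, form a Poisson process. Let $P_+$ and $P_-$ be its laws under the two labels of $v$.

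We have $\sqrt{dP_+dP_-}=\mathcal A\,dQ$, where $\mathcal A\ge n^{-I}$ and $Q$ is the Poisson law with the geometric mean intensity. Under $Q$, the variable $Y=\log(dP_+/dP_-)$ has mean zero, by symmetry of the labels. Its variance is $O(L)$, because $\sqrt{st}\log^2(s/t)$ is bounded on $(0,1]^2$. By Jensen's inequality,

$$
\int\min(dP_+,dP_-)=\mathcal A\,E_Qe^{-|Y|/2}\ge n^{-I}e^{-O(\sqrt L)}.
$$

Hence, with probability at least $n^{-I-o(1)}$, the small cube contains a single node whose label can be flipped without lowering the likelihood. These events are independent across cubes, so the number $t$ of such nodes tends to infinity in probability. The nodes are more than $a$ apart, so any subset of them can be flipped without lowering the likelihood. Thus $\pi\le2^{-t}$.

*The case $D<1$.* Do not reveal the locations. With probability at least a constant times $n^{-D}$, a small cube contains a single node, which is isolated and has a prescribed label. So the number of isolated nodes of each label tends to infinity. Permuting the labels among the isolated nodes leaves the posterior unchanged. Hence $\pi\to0$.

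*The case $d=1$ and $\lambda a<1$.* Reveal the locations. In each large interval, the first $a$ units are empty and the rest is nonempty with probability $(1-o(1))n^{-\lambda a}$. The number $t$ of such intervals tends to infinity. Their gaps divide the circle into $t$ nonempty arcs. The labels on each arc can be flipped without changing the likelihood, so $\pi\le2^{-t}$. ∎
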